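\documentclass[prx,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm,hyperref}
\newcommand{\bo}{\mathbf{\Omega}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title{Lifetimes of quantum many-body scars in XYZ spin chains beyond spin-wave theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Granovskii-Zhedanov scars are helical product eigenstates of spin-$S$ XYZ chains. Spin-wave theory predicts that they relax linearly or exponentially in time, according to the sign of a perturbation. Because it neglects magnon interactions, however, it does not determine when a finite fraction of the contrast is lost. We address this question for the \emph{exact} quantum dynamics of the infinite chain at large $S$. Our main result concerns linearly stable XXZ helices that obey a Landau criterion, which is automatic for planar helices. We prove that their loss of contrast is bounded above and below by multiples of the time, uniformly in $S$, for a number of precession periods proportional to $S$. The decay proceeds by Gaussian diffusion of the helix phase, and the predicted slope is asymptotically exact for $o(S^{2/3})$ periods. For the opposite sign the lifetime is the Ehrenfest time, so reversing the perturbation changes the lifetime by a factor of order $S/\ln S$. For the commensurate elliptic helices of XYZ chains, whose stability had been studied numerically, we obtain the exact stability window and the decay rates of the transverse family, and prove an asymmetry of quantum lifetimes. We also show that the longitudinal family is never stable to small perturbations of both signs.
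\end{abstract}

\maketitle

\section{Introduction}

Most isolated interacting quantum systems quickly lose the local memory of their initial state. Quantum many-body scars are an exception: a few non-thermal eigenstates protect special initial conditions, while the rest of the spectrum behaves thermally~\cite{Bernien,Turner}. Since exact scars require a tuned Hamiltonian, their physical relevance depends on how long they survive when the tuning is imperfect.

The product eigenstates of XYZ chains found by Granovskii and Zhedanov (GZ)~\cite{GZ} are a natural setting for this question. They exist for every spin $S$ and include the XXZ spin helices realized with ultracold atoms~\cite{Popkov,Jepsen}; see Ref.~\cite{Gerken} for a survey. Bhowmick, Bulchandani and Ho~\cite{BBH} applied time-dependent spin-wave theory to these states and predicted an asymmetric response to a detuning $\delta$ of one coupling. For XXZ helices they found a loss of contrast $\gamma_1t$ with $\gamma_1\propto|\delta|^{3/2}$ when $\delta<0$, and an exponentially growing loss when $\delta>0$. For elliptic helices they found similar behavior numerically.

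These predictions come from a quadratic Hamiltonian and carry no error estimate. The difficulty is greatest on the stable side. There a finite loss of contrast requires of order $S$ precession periods, whereas the neglected cubic vertex has relative size $S^{-1/2}$, so that a direct perturbative estimate stops after $S^{1/2}$ periods. Simulations of a closely related model show that this vertex strongly affects the late-time decay~\cite{Lange}. Existing rigorous results do not settle the matter. The classical limit of Ref.~\cite{FKL} concerns a fixed number of periods. General bounds on scar lifetimes~\cite{Lin,Mao} are one-sided and insensitive to the sign of $\delta$, and the exact decay curve of Ref.~\cite{XX} is specific to the spin-$1/2$ XX chain.

In this paper, we control the full quantum evolution up to the time $T_\epsilon$ at which a small fixed fraction $\epsilon$ of the contrast is lost. For planar XXZ helices, a small fixed detuning and large $S$, we prove that
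\begin{equation}
\label{eq:summary}
T_\epsilon\asymp\begin{cases}1,&\delta<0,\\ (\ln S)/S,&\delta>0,\end{cases}
\end{equation}
where $\asymp$ denotes equality up to $S$-independent factors. The first line is our main result. Its proof makes no expansion in the magnon interaction. Instead, conservation laws confine the state near the family of helices, and they supply a collective phase that is almost conserved along sound rays. The second line is the expected Ehrenfest time, which we establish in order to complete the comparison. We then treat the elliptic helices analytically, and in doing so correct one numerical conclusion of Ref.~\cite{BBH}.

\section{Granovskii-Zhedanov scars and their contrast}
\label{sec:setup}

We consider the infinite chain
\begin{equation}
\hat H=\sum_jJ_x\hat S^x_j\hat S^x_{j+1}+\hat S^y_j\hat S^y_{j+1}+J_z\hat S^z_j\hat S^z_{j+1},
\end{equation}
with $J_x=\dn q$ and $J_z=\cn q$. The Jacobi functions have modulus $0\le\kappa<1$ and quarter period $K$, and $0<q<K$. For any $S$, any $|\gamma|\le1$ and any $\phi$, the product of coherent states with Bloch vectors
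\begin{equation}
\label{eq:GZ}
\bo_j=\begin{pmatrix}\sqrt{1-\gamma^2}\,\cn\psi_j\\ \sqrt{1-\gamma^2+\gamma^2\kappa^2}\,\sn\psi_j\\ \gamma\dn\psi_j\end{pmatrix},\quad \psi_j=qj+\phi,
\end{equation}
is an eigenstate~\cite{GZ}. We study the three quenches introduced in Ref.~\cite{BBH}.

{\it Transverse helices}. --- Here $\kappa=0$, $\gamma=\cos\theta$ with $0<\theta<\pi$, and $J_z\mapsto J_z+\delta$. The mean-field texture $\bo_j(t)$ rotates about the $z$-axis with angular velocity $2S\delta\cos\theta$.

{\it Generalized transverse helices}. --- Here $\kappa>0$, $\gamma=0$ and $J_z\mapsto J_z+\delta$.

{\it Generalized longitudinal helices}. --- Here $\kappa>0$, $\gamma=1$ and $J_x\mapsto J_x+\delta$.

In the last two cases the mean-field texture is static, and we take $q/K$ rational. The symbols $J_x,J_z$ always denote the unperturbed couplings.

Writing a bar for the average over sites, the contrast and the lifetime are
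\begin{align}
\cD(t)&=S^{-1}\,\overline{\langle\psi(t)|\bo_j(t)\cdot\hat{\mathbf S}_j|\psi(t)\rangle},\\
T_\epsilon&=\inf\{t\ge0:\cD(t)\le1-\epsilon\}.
\end{align}
We use the rescaled time $\tau=St$ and take $S\ge2$. Positive constants $C,c$, and those implicit in $O(\cdot)$, may depend on the texture and on $\delta$. They never depend on $S$, on time or on system size.

In the frame that rotates each $\bo_j(t)$ to $\hat{\mathbf z}$, all three quenches have a time-independent Hamiltonian~\cite{BBH}
\begin{equation}
\label{eq:HR}
\hat H_{\rm R}=\sum_j\hat{\mathbf S}_j\cdot J_{j,j+1}\hat{\mathbf S}_{j+1}+S\,\mathbf h\cdot\hat{\mathbf S}_j .
\end{equation}
The couplings $J_{j,j+1}=J_{j+1,j}^T$ and $\mathbf h$ are independent of $S$ and have a spatial period $p$, with $p=1$ for transverse helices. The classical dynamics of unit vectors $\bv_j$ has the fixed point $\bv_j=\hat{\mathbf z}$. We write its linearization in $x_j=(v_j^x,v_j^y)$ as $dx/d\tau=Ax$ and set $U(\tau)=e^{\tau A}$. The Lyapunov exponent $\lambda\ge0$ is the largest real part in the spectrum of $A$. Spin-wave theory is the approximation $1-\cD\approx f(\tau)/S$, where
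\begin{equation}
\label{eq:f}
f(\tau)=\frac14\,\overline{\sum_{l,a,b}U(\tau)_{ja,lb}^2}-\frac12
\end{equation}
is the density of magnons produced from the vacuum.

\section{Theory of quantum fluctuations beyond the spin-wave approximation}

\subsection{An exact phase-space equation}

Let $Q(\bv)\propto|\langle\bv|\psi_{\rm R}(t)\rangle|^2$ be the Husimi function of the rotating-frame state on a finite ring. It is a probability density, and $\av{\cdot}$ will denote averages over it. In terms of $\rho_j=|\bv_j-\hat{\mathbf z}|$, the contrast is exactly
\begin{equation}
\label{eq:DQ}
1-\cD=\frac{S+1}{2S}\,\overline{\av{\rho_j^2}}-\frac1S .
\end{equation}
Initially the $\bv_j$ are independent, with densities proportional to $(1-\rho_j^2/4)^{2S}$. Thus $\av{\rho_j^n}\le C_nS^{-n/2}$, and each component of $x_j$ is symmetric with variance $1/S+O(S^{-2})$.

Because $\hat H_{\rm R}$ is linear in each spin, the equation for $Q$ terminates at second order. Let $\nabla_j$ be the gradient on the $j$th sphere and $\Lambda_j=\bv_j\times\nabla_j$. Every smooth function $F$ obeys
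\begin{equation}
\label{eq:FP}
\frac{d}{d\tau}\av F=\av{(\partial_\tau+\cL)F},\qquad \cL=\cL_0+\frac1S\cL_1,
\end{equation}
where $\cL_0$ generates the classical dynamics and
\begin{equation}
\cL_1=\sum_{j}\sum_{k=j\pm1}\Lambda_j\cdot J_{jk}\left(\bv_k-\tfrac12\nabla_k\right).
\end{equation}
This follows from the coherent-state calculus of Refs.~\cite{Takahashi,Gilmore}, as we recall in Appendix~\ref{app:Husimi}. The product and chain rules read
\begin{align}
\cL(FG)&=F\cL G+G\cL F+2\Gamma(F,G)/S,\nonumber\\
\cL\Phi(F)&=\Phi'(F)\cL F+\Phi''(F)\Gamma(F,F)/S,
\end{align}
where $\Gamma$ is the symmetric bilinear form with $\Gamma(F,F)=-\frac12\sum_{j,k}\Lambda_jF\cdot J_{jk}\nabla_kF$. For neighboring sites,
\begin{equation}
\label{eq:Gamma0}
\Gamma(x_j^a,x_k^b)=-\tfrac14(A+A^T)_{ja,kb}+O(\rho_j+\rho_k).
\end{equation}
The form $\Gamma$ is indefinite, so Eq.~\eqref{eq:FP} does not describe a stochastic process. We will only need the positivity of $Q$.

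\subsection{Reduction to a ring}

The Heisenberg equations have a light cone whose slope, in units of $\tau$, does not depend on $S$. Up to time $\tau$ we may therefore close Eq.~\eqref{eq:HR} periodically on a ring of length
\begin{equation}
\label{eq:L}
L\simeq C_0(\tau+\ln S),
\end{equation}
with $C_0$ large and $L$ a multiple of $p$. This changes $\cD$ and $f$ by $O(S^{-2})$; see Appendix~\ref{app:Husimi}. Our estimates are made on this ring, and our results are statements about the infinite chain.

\section{Lifetime of transverse spin helices in spin-$S$ XXZ chains}

\subsection{Energy barrier in the stable regime}

Let $z_j=\cos\theta+m_j$ be the component of a classical spin along the helix axis, and let $r_j=(1-z_j^2)^{1/2}$. Let $\varphi_j$ be its azimuth relative to the mean-field helix, and $u_j=\varphi_{j+1}-\varphi_j$, reduced to $(-\pi,\pi]$. The classical bond energy in the rotating frame is
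\begin{align}
H_j={}&r_jr_{j+1}\cos(q+u_j)+(\cos q+\delta)z_jz_{j+1}\nonumber\\
&-\delta\cos\theta\,(z_j+z_{j+1}).
\label{eq:Hj}
\end{align}
Denote its value on the helix by $H_*$, and define
\begin{equation}
\label{eq:E}
E=\sum_je_j,\qquad e_j=H_*-H_j-u_j\sin^2\theta\sin q .
\end{equation}
The last term sums to a multiple of the winding number, so $E$ is conserved as long as no phase slip occurs. This is an instance of the energy-Casimir construction~\cite{Holm}.

We introduce the stiffness, inverse susceptibility and drift velocity
\begin{equation}
\beta=\sin^2\theta\cos q,\quad\mu=-2\delta,\quad V=2\cos\theta\sin q .
\end{equation}
With $\bar m_j=(m_j+m_{j+1})/2$ and $w_j^2=u_j^2+m_j^2+m_{j+1}^2$, Taylor expansion gives
\begin{align}
e_j={}&\frac\beta2u_j^2-Vu_j\bar m_j+\frac\mu2\bar m_j^2\nonumber\\
&+\Big(\frac{\cos q}{2\sin^2\theta}-\frac\mu8\Big)(m_{j+1}-m_j)^2+O(w_j^3).
\label{eq:equad}
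\end{align}
The quadratic form is positive definite precisely when
\begin{equation}
\label{eq:Landau}
\frac{2\cot^2\theta\,\sin^2q}{\cos q}<-\delta<\frac{2\cos q}{\sin^2\theta}.
\end{equation}
The first inequality says that $|V|$ is below the sound speed $c_s=\sqrt{\mu\beta}$, which is Landau's criterion for spin superflow~\cite{Sonin}. For planar helices ($\theta=\pi/2$), Eq.~\eqref{eq:Landau} is the whole open window of linear stability, $-2\cos q<\delta<0$.

Zero-point fluctuations give $E$ a value of order $L/S$, which is of order $t$ at late times. A phase slip requires $E$ to be of order one. The entire light cone therefore holds too little energy to unwind the helix until $t$ is of order one.

\subsection{Dynamics of the contrast}

The barrier controls phase gradients, but the contrast depends on the phase itself. In Appendix~\ref{app:stable} we control the latter through the continuity equation for the magnetization. In essence, the phase at a site equals a fixed multiple of the initial magnetization fluctuation between the two sound rays that meet there. Nonlinear corrections arise only on the rays, where they are bounded by the energy density. This gives our main result.

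{\it Result 1}. --- Assume Eq.~\eqref{eq:Landau}, and let
\begin{equation}
\gamma_1=\frac{\sin^3\theta}{2\sqrt{2\cos q}}\,|\delta|^{3/2},\qquad\gamma_\varphi=\frac{\gamma_1}{\sin^2\theta}.
\end{equation}
For $1\le\tau\le S$, the exact contrast obeys
\begin{equation}
\label{eq:twosided}
\gamma_1t\left[1-C(t^{1/3}+\tau^{-1/9})\right]\le1-\cD(t)\le Ct .
\end{equation}
For $1\le\tau\le S^{2/3}$, it obeys
\begin{equation}
\label{eq:sharp}
1-\cD(t)=\gamma_1t\left[1+O(\tau^{-1/6}+\tau^{1/2}S^{-1/3})\right].
\end{equation}
Finally, for $1\le\tau\le S$ and integers $n\ge1$ with $n^2t$ below any fixed bound (on which $C$ may depend),
\begin{equation}
\label{eq:gauss}
\big|\av{e^{in\varphi_j}}-e^{-n^2\gamma_\varphi t}\big|\le Cn\sqrt t\,(\sqrt t+\tau^{-1/6}).
\end{equation}

The rate $\gamma_1$ is the one predicted in Ref.~\cite{BBH}, and phase diffusion of this kind is familiar from the harmonic theory of one-dimensional condensates~\cite{Bistritzer}. What is new is that both survive all magnon interactions, far beyond $\tau\sim S^{1/2}$. By Eq.~\eqref{eq:gauss}, $\varphi_j/\sqrt t$ becomes Gaussian with variance $2\gamma_\varphi$ throughout the range $1\ll\tau\ll S$. For $n\sim t^{-1/2}$ the same equation describes a decay of order one, with an exponential profile.

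For $\tau\le1$ one has $1-\cD\le C/S$ (Appendix~\ref{app:Husimi}). Hence Eq.~\eqref{eq:twosided} implies that for each small $\epsilon$ and all sufficiently large $S$,
\begin{equation}
\label{eq:Tstable}
c\,\epsilon\le T_\epsilon\le(1+C\epsilon^{1/3})\,\epsilon/\gamma_1 .
\end{equation}

\subsection{Comparison with the unstable regime}

Near an unstable classical state, mean-field theory is expected to fail after a logarithmic time~\cite{HanWu}. We verify this for the contrast in Appendix~\ref{app:unstable}, using the iteration method of Grenier~\cite{Grenier}, which was applied to classical mean-field limits in Ref.~\cite{HanKwan}.

{\it Result 2}. --- For each quench in Sec.~\ref{sec:setup} there is an exponent $\nu$ such that, for all $\tau\ge0$,
\begin{equation}
\label{eq:general}
\left|1-\cD-f/S\right|\le C(\tau+\ln S)^\nu e^{3\lambda\tau}S^{-3/2}.
\end{equation}
If $\lambda>0$, then also
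\begin{equation}
\label{eq:relative}
\left|1-\cD-f/S\right|\le C\left[(1+f)/S\right]^{5/4},
\end{equation}
and for each small $\epsilon$, as $S\to\infty$,
\begin{equation}
\label{eq:Tunstable}
T_\epsilon=[1+o(1)]\,\frac{\ln S}{2\lambda S}.
\end{equation}

Transverse helices have $\lambda\approx\delta\sin^2\theta$ for small $\delta>0$~\cite{BBH}. Eqs.~\eqref{eq:Tstable} and \eqref{eq:Tunstable} therefore prove Eq.~\eqref{eq:summary}.

Eq.~\eqref{eq:general} also covers linearly stable helices that violate Landau's criterion. Whenever $\lambda=0$, it justifies spin-wave theory for $\tau\le S^a$ with some $a>0$, and it gives $T_\epsilon\ge S^{a-1}$ at large $S$.

\section{Stability and lifetime of generalized spin helices in spin-$S$ XYZ chains}

\subsection{Exact stability criteria}

For both elliptic families, the spin-wave equations of Ref.~\cite{BBH} can be written as
\begin{equation}
\label{eq:ell}
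\frac{dx^1}{d\tau}=h_0x^2,\quad\frac{dx^2}{d\tau}=-h_\delta x^1,\quad h_\delta=(\eta+\delta)\cT-W.
\end{equation}
Here $(\cT y)_j=y_{j+1}+y_{j-1}$, and $W$ is multiplication by
\begin{equation}
W(\psi_j)=\frac{2J_xJ_z}{1-\kappa^2\sn^2q\,\sn^2\psi_j}.
\end{equation}
The hopping is $\eta=J_z$ in the transverse case and $\eta=J_x$ in the longitudinal case.

Our key observation is that the scars with intermediate $\gamma$ supply zero modes of $\eta'\cT-W$ for every $\eta'\in[J_z,J_x]$. Counting the positive eigenvalues of $h_0$ and $h_\delta$ then replaces numerical diagonalization (Appendix~\ref{app:elliptic}).

{\it Result 3}. --- (i) A generalized transverse helix has $\lambda=0$ if and only if $-2J_z\le\delta\le0$. (ii) A generalized longitudinal helix has $\lambda>0$ whenever $-2J_x<\delta<0$ or $|J_x+\delta|>1$. (iii) If its wavelength $4K/q$ is an even integer, it has $\lambda=0$ for all sufficiently small $\delta>0$.

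Ref.~\cite{BBH} reported a region of longitudinal helices whose Lyapunov exponent vanishes, to numerical accuracy, for both $\delta=\pm0.01$. By (ii), the exponent at $\delta=-0.01$ is strictly positive whenever $J_x>0.005$. The exponent can be small, but no longitudinal helix is stable on both sides of $\delta=0$.

\subsection{Decay rates and lifetimes}

In the interior of the window (i), and in case (iii), we find
\begin{equation}
\label{eq:rategen}
f(\tau)=\gamma_1\tau+o(\tau),\qquad\gamma_1=\frac{\mu^{3/2}}{8\sqrt\beta}.
\end{equation}
Here $\mu=|d^\dagger h_\delta^{-1}d|^{-1}$, where $d$ is the zero mode of $h_0$, normalized on a unit cell. It is proportional to $\dn\psi_j$ in the transverse case and to $\cn\psi_j$ in the longitudinal case. The constant $\beta$ is defined by the dispersion $|\varepsilon(k)|\simeq\beta(k-k_0)^2$ of $h_0$ near this mode.

For the transverse family these quantities are explicit. Let $Z$ be the Jacobi zeta function, and set
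\begin{equation}
G=\dn q-\frac{\cn q}{\sn q}Z(q),\qquad\mathcal N=\overline{\dn^2\psi_j}.
\end{equation}
Then $\beta=(1-\kappa^2)J_z/(\mathcal NG)$, and up to factors $1+O(\delta)$,
\begin{align}
\gamma_1&=\frac{G^2\,|\delta|^{3/2}}{2\mathcal N\sqrt{2(1-\kappa^2)\cn q}},&&\delta<0,\label{eq:g1ell}\\
\lambda&=G\delta/\mathcal N,&&\delta>0.\label{eq:lell}
\end{align}
At $\kappa=0$ we have $G=\mathcal N=1$, and recover the planar XXZ rates of Ref.~\cite{BBH}.

The energy barrier also extends to this family, although there is no longer a conserved magnetization.

{\it Result 4}. --- A generalized transverse helix with $-2J_z<\delta<0$ satisfies $1-\cD(t)\le C(1+\tau^2)/S$ at all times. Hence $T_\epsilon\ge c\sqrt{\epsilon/S}$ for large $S$.

Together with Eq.~\eqref{eq:Tunstable}, this shows that reversing a small detuning changes the lifetime by a factor of at least order $\sqrt S/\ln S$.

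\section{Discussion}

We have shown that the asymmetric decay of GZ scars is a property of the exact quantum dynamics in the thermodynamic limit, and that it persists until a finite fraction of the contrast is lost. For XXZ helices obeying Landau's criterion, we determined the order of the lifetime and the limiting distribution of the phase. These helices are long-lived because they lie near a local extremum of a conserved quantity, and they decay because sound waves convert zero-point fluctuations of the magnetization into phase noise.

Our results have several limits. The constants are not uniform as $\delta\to0$, and the bounds are informative only at large $S$. For $S^{2/3}\lesssim\tau\ll S$ we have proved that the slope of the contrast loss is bounded and at least $\gamma_1$, but not that it equals $\gamma_1$. Equality would require excluding rare regions in which the energy concentrates. The stability of longitudinal helices for $0<\delta<1-J_x$ also remains open outside case (iii).

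It would be interesting to know whether our weaker lifetime bounds reflect real decay channels. Tilted helices at small $|\delta|$ violate Landau's criterion and have magnons of both signs of energy. Elliptic helices have no symmetry that protects the phase $\phi$, so quantum fluctuations may exert a force on it. If either effect shortens the lifetime, linearly stable scars would divide into further classes that spin-wave theory cannot distinguish.

\onecolumngrid
\appendix

\section{The Husimi equation and the light cone}
\label{app:Husimi}

Let $P=|\bv\rangle\langle\bv|$ for one spin. Rotational covariance gives $[\hat{\mathbf S},P]=i\Lambda P$. At $\bv=\hat{\mathbf z}$ we also have $\hat S^+P=0$ and $\hat S^zP=SP$. Together these relations imply
\begin{equation}
\hat{\mathbf S}P=\left(S\bv+\tfrac12\nabla+\tfrac i2\Lambda\right)P,\qquad P\hat{\mathbf S}=\left(S\bv+\tfrac12\nabla-\tfrac i2\Lambda\right)P .
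\end{equation}
Inserting them into the commutator with $\hat H_{\rm R}$ gives
\begin{equation}
\partial_tQ=-\sum_j\Lambda_j\cdot\Big[S\mathbf h+\sum_{k=j\pm1}J_{jk}\left(S\bv_k+\tfrac12\nabla_k\right)\Big]Q .
\end{equation}
On the sphere, $\Lambda^\dagger=-\Lambda$ and $\nabla^\dagger=2\bv-\nabla$. Integration by parts now yields Eq.~\eqref{eq:FP}. It also shows that the quantum expectation of $\hat{\mathbf S}_j$ is $(S+1)\av{\bv_j}$, which is Eq.~\eqref{eq:DQ}.

At the fixed point, $\Lambda_jx_j^a\cdot J_{jk}\nabla_kx_k^b=A_{ja,kb}$, which proves Eq.~\eqref{eq:Gamma0}. The on-site blocks of $A$ are antisymmetric, so that equation also holds for $j=k$. Since $|\cL\rho_j^2|\le C(\rho_{j-1}^2+\rho_j^2+\rho_{j+1}^2+1/S)$, Gr\"onwall's inequality gives $1-\cD\le C/S$ for $\tau\le1$.

The second-order part of $\cL_1$ annihilates functions of a single site. It also annihilates each exchange energy, because
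\begin{equation}
\label{eq:kill}
(\Lambda_j\cdot J_{jk}\nabla_k)(\bv_j\cdot J_{jk}\bv_k)=\epsilon_{abc}\,v_j^b\left[J_{jk}(1-\bv_k\bv_k^T)J_{jk}^T\right]_{ac}=0,
\end{equation}
the bracketed matrix being symmetric. The first-order part of $\cL_1$ is the classical flow of the exchange energy. In our three quenches, $\cL$ therefore conserves the classical exchange energy. In the XXZ case it conserves $\sum_jz_j$ as well.

Finally, the operators $\hat{\mathbf s}_j=\hat{\mathbf S}_j/S$ have components of norm one and obey $d\hat{\mathbf s}_j/d\tau=(\mathbf h+\sum_kJ_{jk}\hat{\mathbf s}_k)\times\hat{\mathbf s}_j$. Identify the ring with an interval of the chain, and let $\Delta_j$ be the norm of the difference between the two evolutions of $\hat{\mathbf s}_j$. Then $\Delta_j\le C$ everywhere, and $\Delta_j(\tau)\le C\int_0^\tau\max_{|k-j|\le1}\Delta_k\,d\tau'$ away from the ends. Iterating gives $\Delta_j\le C(C\tau)^n/n!$ at distance $n$ from the ends. In the central unit cell this is at most $Ce^{C\tau-L/2}$. The exponential series for $U$ gives the same bound for the change in $f$, and Eq.~\eqref{eq:L} makes both errors $O(S^{-2})$. The same holds for $\av{e^{in\varphi_j}}$, which is the expectation of a one-site operator of norm at most one. Indeed, any such operator is an integral of spin rotations with total weight polynomial in $S$, and the two evolutions of a rotation differ by at most $CS\Delta_j$.

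\section{Phase diffusion of stable transverse helices}
\label{app:stable}

Here we prove Result 1. We fix the final time $\tau\in[1,S]$ and let $\tau'\in[0,\tau]$ be the running time. Note that $L^2/S^2\le C(t^2+1/S)\le Ct$.

\subsection{Energy estimates}

By Eqs.~\eqref{eq:equad} and \eqref{eq:Landau}, there is a small $w_*$ such that $cw_j^2\le e_j\le Cw_j^2$ whenever $w_j<w_*$. Let $\mathcal G$ be the set on which every $w_j<w_*$, and put $E=\infty$ outside it. Choose $E_0$, independent of $L$, so small that $E\le E_0$ forces every $w_j\le w_*/2$. A smooth function of $E$ that is constant for $E\ge E_0$ is then smooth on the whole phase space.

On $\mathcal G$ the sum $\sum_ju_j$ is locally constant, and $|\nabla_jE|\le C(w_{j-1}+w_j)$. With the conservation laws of Appendix~\ref{app:Husimi}, this gives
\begin{equation}
\label{eq:LE}
\cL E=0,\qquad|\Gamma(E,E)|\le CE\qquad\text{on }\mathcal G .
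\end{equation}
For $k=1,2$, let $\Phi_k(E)$ be smooth and nondecreasing, equal to $E^k$ below $E_0/2$ and constant above $E_0$. By Eq.~\eqref{eq:LE}, $|\cL\Phi_1|\le C/S$ and $|\cL\Phi_2|\le C\Phi_1/S$. Since $\Phi_k\le C(\sum_j\rho_j^2)^k$, the initial averages are $O(L^k/S^k)$. Integrating in time gives $\av{\Phi_k}\le C(L/S)^k$ for $\tau'\le L$.

Let $\av{\cdot}'$ denote the average of a function multiplied by the indicator of $E\le E_0$. Both $Q$ and $E$ are translation invariant, so the bounds on $\Phi_k$ imply
\begin{equation}
\label{eq:energy}
\av{w_j^2}'\le\frac CS,\qquad\av{w_j^2E}'\le\frac{CL}{S^2},\qquad\mathrm{Prob}(E\ge E_0/2)\le\frac{CL^2}{S^2}.
\end{equation}
Below, $\chi=\chi(E)\in[0,1]$ is a smooth cutoff, equal to one for $E\le E_0/2$ and to zero for $E\ge E_0$.

\subsection{An almost conserved phase}

The classical equations are $\cL_0\varphi_j=\partial H/\partial m_j$ and $\cL_0m_j=-\partial H/\partial\varphi_j$, with $H=\sum_jH_j$. Explicitly,
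\begin{align}
\cL_0m_j&=I_{j-1}-I_j,\qquad I_j=r_jr_{j+1}\sin(q+u_j)=I_*+\beta u_j-V\bar m_j+O(w_j^2),\label{eq:cont}\\
\cL_0\varphi_j&=\frac V2(u_j+u_{j-1})-\mu m_j+\beta'(m_{j+1}-2m_j+m_{j-1})+O(w_{j-1}^2+w_j^2),\label{eq:phidot}
\end{align}
where $I_*=\sin^2\theta\sin q$ and $\beta'=\cos q/\sin^2\theta+\delta$. We also need two components of $\Gamma$:
\begin{equation}
\label{eq:Gammas}
\Gamma(m_j,m_{j+1})=-\frac14(m_{j+1}-m_j)I_j,\qquad\Gamma(\varphi_j,m_{j\pm1})=\frac{\mu\sin^2\theta}8+O(w_{j-1}+w_j).
\end{equation}
The first is exact. It follows from $\nabla z=\hat{\mathbf z}-z\bo$ and $\Lambda z=\bo\times\hat{\mathbf z}$ for a spin $\bo$ in the laboratory frame. For the second, rotational symmetry shows that it depends only on the variables $u$ and $m$ of the bond. Its value on the helix follows from Eqs.~\eqref{eq:Gamma0}, \eqref{eq:cont} and \eqref{eq:phidot}, with $x\simeq(-m/\sin\theta,\varphi\sin\theta)$.

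Choose a length $\ell$ with $\tau^{1/3}\le\ell\le\tau^{1/2}$. Let $g$ be a fixed smooth step, rising from $0$ to $1$ on $[-1,1]$. For a continuous position $\xi$, define
\begin{equation}
g_\pm=g\Big(\frac{\xi-(V\mp c_s)(\tau-\tau')}{\ell}\Big),\qquad\alpha=\frac{g_++g_-}2,\qquad b=-\frac{\mu}{2c_s}(g_+-g_-).
\end{equation}
These functions solve the adjoint equations of sound,
\begin{equation}
\label{eq:adjoint}
\partial_{\tau'}\alpha=V\partial_\xi\alpha+\beta\partial_\xi b,\qquad\partial_{\tau'}b=\mu\partial_\xi\alpha+V\partial_\xi b .
\end{equation}
They vary only near two fronts. Let $\mathcal B$ be the set of $O(\ell)$ sites within distance $\ell+2$ of a front. For large $C_0$, it lies inside $|j|<R=\lfloor L/3\rfloor$. On $\mathcal G$ we define, modulo $2\pi$, the collective phase
\begin{equation}
\Theta=\varphi_R-\sum_{j=-R}^{R-1}\alpha(j+\tfrac12)\,u_j+\sum_jb_jm_j,\qquad b_j=b(j).
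\end{equation}
Locally this equals $\sum_j(a_j\varphi_j+b_jm_j)$, where the weights $a_j=\alpha(j+\frac12)-\alpha(j-\frac12)\ge0$ sum to one. At the final time $b=0$ and both fronts are at the origin, so that modulo $2\pi$,
\begin{equation}
\label{eq:final}
|\Theta-\varphi_0|\le\sum_{j\in\mathcal B}w_j\qquad(\tau'=\tau).
\end{equation}

Set $R_1=(\partial_{\tau'}+\cL)\Theta$ and $R_2=\Gamma(\Theta,\Theta)+\gamma_\varphi$. We claim that wherever $E\le E_0$,
\begin{align}
|R_1|&\le C\Big[\ell^{-3}\sum_{j\in\mathcal B}w_j+\ell^{-1}\sum_{j\in\mathcal B}w_j^2+S^{-1}\Big],\label{eq:R1}\\
|R_2|&\le C\Big[\ell^{-1}+\ell^{-1}\sum_{j\in\mathcal B}w_j+E+\mathbf 1_{c_s(\tau-\tau')\le\ell}\Big],\label{eq:R2}\\
|\Gamma(\Theta,E)|&\le C.\label{eq:R3}
\end{align}

To prove Eq.~\eqref{eq:R1}, sum Eq.~\eqref{eq:cont} by parts to obtain $\sum_jb_j\cL_0m_j=\sum_j(b_{j+1}-b_j)(I_j-I_*)$. Every nonlinear term in $(\partial_{\tau'}+\cL_0)\Theta$ then carries a factor $a_j$ or $b_{j+1}-b_j$. These factors are $O(1/\ell)$ and supported in $\mathcal B$. The linear terms in $u_j$ and $m_j$ have the respective coefficients
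\begin{gather*}
-\partial_{\tau'}\alpha(j+\tfrac12)+\frac V2(a_j+a_{j+1})+\beta(b_{j+1}-b_j),\\
\partial_{\tau'}b_j-\mu a_j-\frac V2(b_{j+1}-b_{j-1})+\beta'(a_{j+1}-2a_j+a_{j-1}).
\end{gather*}
All differences are centered, so both coefficients are $O(\ell^{-3})$ by Eq.~\eqref{eq:adjoint}. Finally, only the first-order part of $\cL_1$ acts on $\Theta$, and the same summation by parts gives $\cL_1\Theta=O(1)$.

To prove Eq.~\eqref{eq:R2}, expand $\Gamma(\Theta,\Theta)$ in the weights. The terms $a_ja_k$ sum to $O(1/\ell)$. By Eq.~\eqref{eq:Gammas}, the terms $b_jb_k$ give $-\frac12\sum_jb_jb_{j+1}(m_{j+1}-m_j)I_j$. Replacing $I_j$ by $I_*$ costs $O(E)$, and what remains is $O(\ell^{-1}\sum_{\mathcal B}w_j)$ after summation by parts. Up to errors of the same types, the mixed terms give $\frac12\mu\sin^2\theta\int b\,\partial_\xi\alpha\,d\xi$, which is always bounded. When the fronts do not overlap, the integral equals $-\mu/(4c_s)$. The claim follows because
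\begin{equation}
\frac{\mu^2\sin^2\theta}{8c_s}=\gamma_\varphi .
\end{equation}

In Eq.~\eqref{eq:R3}, the terms containing $a_j$ are $O(1)$. By Eq.~\eqref{eq:Gammas}, the others equal $\frac18\mu\sin^2\theta\sum_k(b_{k-1}+b_{k+1})\partial E/\partial\varphi_k+O(E)$. Since $\partial E/\partial\varphi_k=\partial_ue_{k-1}-\partial_ue_k$ and $b$ has bounded total variation, this sum is $O(1)$.

\subsection{Initial distribution}

At $\tau'=0$ all $|\varphi_j|<\pi/2$, except with probability at most $Le^{-cS}$. Outside that event, $\Theta$ is the sum of the independent variables $a_j\varphi_j+b_jm_j$. Each $m_j$ has mean $O(1/S)$ and variance $\sin^2\theta/S+O(S^{-2})$, and the law is even in $\varphi_j$. Also $\sum_jb_j^2=\mu^2\tau/(2c_s)+O(\ell)$. The sum therefore has mean $O(t)$, variance $4\gamma_\varphi t+O(\ell/S)$ and fourth moment $O(t^2)$. The third absolute moments of its terms add up to $O(tS^{-1/2})$. Expanding the cosine, and each factor of the characteristic function, gives
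\begin{align}
\av{\chi(1-\cos\Theta)}_{\tau'=0}&=2\gamma_\varphi t+O(\ell/S+t^2),\label{eq:init1}\\
\av{\chi e^{in\Theta}}_{\tau'=0}&=e^{-2n^2\gamma_\varphi t}+O(nt+n^2\ell/S+n^3tS^{-1/2}).\label{eq:init2}
\end{align}

\subsection{Application to the contrast}

Let $y(\tau')=\av{\chi(1-\cos\Theta)}$. Terms containing derivatives of $\chi$ are controlled by Eqs.~\eqref{eq:LE}, \eqref{eq:energy} and \eqref{eq:R3}, so Eq.~\eqref{eq:FP} gives
\begin{equation}
\label{eq:ydot}
\frac{dy}{d\tau'}=\av{\chi R_1\sin\Theta}+\frac1S\av{\chi(R_2-\gamma_\varphi)\cos\Theta}+O(t/S).
\end{equation}
Apply the Cauchy-Schwarz inequality to the first term of Eq.~\eqref{eq:R1}, using $\av{\chi\sin^2\Theta}\le2y$, and use $|\sin\Theta|\le1$ for the others. Since $R_2$ is bounded, we obtain $dy/d\tau'\le C\ell^{-2}\sqrt{y/S}+C/S$. Because $\tau\ell^{-2}S^{-1/2}\le\sqrt t$, it follows that $\sup y\le Ct+C\sqrt{t\sup y}$. Hence $y\le Ct$ throughout.

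At the final time, Eq.~\eqref{eq:final} gives $\rho_0=2\sin\theta\,|\sin(\Theta/2)|+O(\sum_{\mathcal B}w_j)$. On $E\le E_0$ the error has root mean square $O(\ell/\sqrt S)$. Eqs.~\eqref{eq:DQ} and \eqref{eq:energy} now yield
\begin{equation}
\label{eq:convert}
1-\cD(t)=y(\tau)\sin^2\theta+O(t\ell/\sqrt\tau+t^2).
\end{equation}
This proves the upper bound in Eq.~\eqref{eq:twosided}.

For the sharp slope, we apply the Cauchy-Schwarz inequality to all of $R_1$. Since $(\sum_{\mathcal B}w_j^2)^2\le CE\sum_{\mathcal B}w_j^2$, Eq.~\eqref{eq:energy} gives
\begin{equation}
\label{eq:Rav}
\av{R_1^2}'\le C\Big(\frac1{\ell^4S}+\frac{L}{\ell S^2}\Big),\qquad\frac1\tau\int_0^\tau\av{|R_2|}'\,d\tau'\le C\Big(\frac1\ell+\sqrt t\Big).
\end{equation}
Integrating Eq.~\eqref{eq:ydot} from Eq.~\eqref{eq:init1}, with $\av{\chi\cos\Theta}=1+O(t)$, and using Eq.~\eqref{eq:convert}, we find
\begin{equation}
1-\cD(t)=\gamma_1t\Big[1+O\Big(\frac{\sqrt\tau}{\ell^2}+\frac{\ell}{\sqrt\tau}+\sqrt{\frac{tL}{\ell}}\Big)\Big].
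\end{equation}
For $\tau\le S^{2/3}$ the choice $\ell=\max(\tau^{1/3},\tau S^{-1/3})$ is admissible, and it gives Eq.~\eqref{eq:sharp}.

\subsection{Application to the phase distribution}

Now take $\ell=\tau^{1/3}$ and write $\vartheta=\sqrt t+\tau^{-1/6}$. The function $Y_n=\av{\chi e^{in\Theta}}$ obeys
\begin{equation}
\frac{dY_n}{d\tau'}=\frac{n^2\gamma_\varphi}SY_n+O\Big(n\av{|R_1|}'+\frac{n^2}S\av{|R_2|}'+\frac nS\Big),
\end{equation}
and $\av{|R_1|}'\le C(\ell^{-2}S^{-1/2}+S^{-1})$. For bounded $n^2t$, the time integral of the error is $O(n\sqrt t\,\vartheta)$, and so is the error in Eq.~\eqref{eq:init2}. Hence
\begin{equation}
Y_n(\tau)=e^{n^2\gamma_\varphi t}\,e^{-2n^2\gamma_\varphi t}+O(n\sqrt t\,\vartheta).
\end{equation}
Replacing $\Theta$ by $\varphi_0$ costs $O(n\ell/\sqrt S)$, and removing $\chi$ costs $O(t)$. This proves Eq.~\eqref{eq:gauss}.

Finally, the inequality $1-\cos n\Theta\le n^2(1-\cos\Theta)$ gives
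\begin{equation}
y(\tau)\ge\frac{\av\chi-\mathrm{Re}\,Y_n(\tau)}{n^2}\ge\gamma_\varphi t\Big[1-Cn^2t-\frac{C\vartheta}{n\sqrt t}\Big].
\end{equation}
With $n=\lceil\vartheta^{1/3}/\sqrt t\rceil$, the bracket is at least $1-C\vartheta^{2/3}$. Eq.~\eqref{eq:convert} then gives the lower bound in Eq.~\eqref{eq:twosided}.

\section{Error bounds for general textures and the Ehrenfest time}
\label{app:unstable}

Here we prove Result 2. The exponent $\nu$ may increase from line to line and, like the constants, may depend on the order of a moment. Triangularizing the $2p\times2p$ Bloch matrices $A_k$ of $A$ gives
\begin{equation}
\label{eq:Ubound}
\|U(s)\|\le C(1+s)^\nu e^{\lambda s}
\end{equation}
on every ring. Entries of $U(s)$ at distance $n$ are at most $e^{Cs-n}$, so a bound of the same form holds for the $\ell^1$ norm of each row.

\subsection{Moment estimates}

Write $\cL_0x=Ax+N$, where $|N_j|\le C\max_{|k-j|\le1}\rho_k^2$. On the region where all $v_j^z>0$, define
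\begin{equation}
\mathcal Y(x)=\int_0^\infty e^{-2(\lambda+1/L)s}|U(s)x|^2ds,\qquad c|x|^2\le\mathcal Y\le CL^\nu|x|^2,
\end{equation}
and put $\mathcal Y=\infty$ elsewhere. Then $\cL_0\mathcal Y\le2(\lambda+1/L)\mathcal Y+CL^\nu\mathcal Y^{3/2}$. For a threshold $\mathcal Y_0$ equal to a suitable inverse power of $L$, we thus have $\cL_0\mathcal Y\le(2\lambda+C/L)\mathcal Y$ on $\mathcal Y\le\mathcal Y_0$. There we also have $|\cL_1\mathcal Y|\le CL^\nu$ and $|\Gamma(\mathcal Y,\mathcal Y)|\le CL^\nu\mathcal Y$.

Let $\Phi=\mathcal Y_0^n\,\zeta(\mathcal Y^n/\mathcal Y_0^n)$, where $\zeta$ is smooth, concave, equal to the identity on $[0,\frac12]$ and constant beyond $1$. Concavity gives $\mathcal Y\Phi'\le n\Phi$. The quantum terms in $\cL\Phi$ are bounded by $CL^\nu\mathcal Y^{n-1}/S$ and vanish for $\mathcal Y>\mathcal Y_0$. Young's inequality therefore gives
\begin{equation}
\cL\Phi\le(2n\lambda+C/L)\Phi+CL^\nu S^{-n}.
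\end{equation}
Initially $\av\Phi\le CL^\nu S^{-n}$, and everywhere $\rho_j^{2n}\le CL^\nu\Phi$. Gr\"onwall's and H\"older's inequalities give, for all $n$ and all $\tau'\le L$,
\begin{equation}
\label{eq:moments}
\av{\max_j\rho_j^n}_{\tau'}\le CL^\nu e^{n\lambda\tau'}S^{-n/2}.
\end{equation}

For $\tau'\le\tau''\le\tau$, let $\xi(\tau')$ be a row of $U(\tau''-\tau')$, and set $X=\xi\cdot x$. Then $(\partial_{\tau'}+\cL_0)X=\xi\cdot N$. By Eq.~\eqref{eq:Gamma0}, $\Gamma(X,X)=\frac14\,d|\xi|^2/d\tau'+O(|\xi|^2\max_j\rho_j)$. Eqs.~\eqref{eq:Ubound} and \eqref{eq:moments} thus give, for $n\ge2$,
\begin{equation}
\label{eq:Xn}
\frac{d\av{X^n}}{d\tau'}=\frac{n(n-1)}{4S}\frac{d|\xi|^2}{d\tau'}\av{X^{n-2}}+O\big(L^\nu e^{n\lambda\tau''+\lambda\tau'}S^{-(n+1)/2}\big).
\end{equation}
In particular,
\begin{equation}
\label{eq:X2}
\av{X^2}_{\tau'}=\frac{|\xi(0)|^2+|\xi(\tau')|^2}{2S}+O\big(L^\nu e^{2\lambda\tau''+\lambda\tau'}S^{-3/2}\big).
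\end{equation}
Setting $\tau'=\tau''=\tau$ and summing over rows gives $\overline{\av{|x_j|^2}}=2(1+f)/S$, up to this error. Since $\rho_j^2=|x_j|^2+\rho_j^4/4$, Eqs.~\eqref{eq:DQ} and \eqref{eq:moments} prove Eq.~\eqref{eq:general}.

\subsection{Growth of the spin-wave amplitude}

Let $\lambda>0$ and $\sigma(\tau)=\sqrt{[1+f(\tau)]/S}$. Up to an additive constant, $f$ is proportional to the integral over $k$ of the squared Hilbert-Schmidt norm of $e^{\tau A_k}$. This norm is at least the spectral radius, and eigenvalues are continuous in $k$. Together with Eq.~\eqref{eq:Ubound}, this gives the first of the relations
\begin{equation}
\label{eq:sigma}
\ln[1+f(\tau)]=2\lambda\tau+o(\tau),\qquad\sigma(\tau-s)\le Ce^{-3\lambda s/4}\sigma(\tau)\quad(0\le s\le\tau).
\end{equation}
For the second, note that near each $k$ the spectrum of $A_k$ avoids some vertical line with real part between $3\lambda/4$ and $7\lambda/8$. Splitting along this line by spectral projectors gives $\|e^{(\tau-s)A_k}\|\le Ce^{-3\lambda s/4}(\|e^{\tau A_k}\|+e^{7\lambda\tau/8})$. The constant is uniform by compactness of the Brillouin zone. Squaring, integrating and using the first relation proves the second.

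Eq.~\eqref{eq:relative} is trivial if $\sigma(\tau)\ge1$. Otherwise $\tau$ and $L$ are $O(\ln S)$, and $e^{\lambda\tau'}/\sqrt S=S^{o(1)}\sigma(\tau')$ uniformly for $\tau'\le\tau$. If $\sigma(\tau)\le S^{-1/4}$, then Eq.~\eqref{eq:relative} follows from Eq.~\eqref{eq:general}. It remains to treat $S^{-1/4}\le\sigma(\tau)\le1$.

\subsection{The nonlinear stage}

Put $s_1=a\ln S$ and $\tau_1=\tau-s_1$, where $a>0$ is a small constant, so that $\tau_1>0$. For $\tau'\le\tau_1$, the time integral of the error in Eq.~\eqref{eq:Xn} is $O(\sigma(\tau'')^n\sigma(\tau))$, since the gain $S^{-a\lambda}$ absorbs all factors $S^{o(1)}$. By Eq.~\eqref{eq:sigma}, the total variation of $|\xi|^2/S$ is at most $C\int\sigma(\tau''-\tau')^2d\tau'\le C\sigma(\tau'')^2$. Initially $\av{X^n}\le C\sigma(\tau'')^n$, because $X$ is a sum of independent centered terms. Induction on even $n$ now shows that
\begin{equation}
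\label{eq:sharpmom}
\|U(s)x\|_n\le C_n\sigma_s,\qquad\sigma_s=\sigma(\tau_1+s),\quad0\le s\le s_1.
\end{equation}
Here $\|\cdot\|_n$ is the largest single-site $L^n$ norm in the Husimi distribution at time $\tau_1$.

Over the remaining time we may use the classical flow $\Psi_s$. Its first and second derivatives are bounded by $Ce^{Cs}$. Applying Eq.~\eqref{eq:FP} to $\rho_j^2\circ\Psi_{\tau-\tau'}$ therefore gives, for small $a$,
\begin{equation}
\label{eq:classical}
\big|\av{\rho_j^2}_\tau-\av{\rho_j^2\circ\Psi_{s_1}}_{\tau_1}\big|\le CLe^{Cs_1}/S\le CS^{-3/4}.
\end{equation}

Along this flow put $\mathbf y_j=\bv_j-\hat{\mathbf z}$. Using $y_j^z=-|\mathbf y_j|^2/2$, the equation of motion takes the form $d\mathbf y/ds=(A\oplus0)\mathbf y+\tilde N(\mathbf y)$, with $\tilde N$ local and quadratic. We cut $\tilde N$ off outside $|\mathbf y_j|\le2$, so that the right side has a global Lipschitz constant $C_1$. Define $\mathbf y^{(0)}(s)=(U(s)x,y^z(0))$ and
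\begin{equation}
\mathbf y^{(k+1)}(s)=\mathbf y^{(0)}(s)+\int_0^s[U(s-s')\oplus1]\,\tilde N(\mathbf y^{(k)}(s'))\,ds' .
\end{equation}
Eq.~\eqref{eq:moments} gives $\|y^z(0)\|_n\le C\sigma_0\sigma(\tau)$, so $\|\mathbf y^{(0)}\|_n\le C\sigma_s$. By Eq.~\eqref{eq:sigma}, for every $k\ge2$,
\begin{equation}
\int_0^s(1+s-s')^\nu e^{\lambda(s-s')}\sigma_{s'}^k\,ds'\le C\sigma_s^k .
\end{equation}
H\"older's inequality and induction then give $\|\mathbf y^{(k)}-\mathbf y^{(k-1)}\|_n\le C_{k,n}\sigma_s^{k+1}$. Thus $\mathbf y^{(k)}$ solves the equation of motion up to a residual $O(\sigma_s^{k+2})$. Fix $k$ with $3\lambda(k+2)/4>C_1$. Gr\"onwall's inequality and Eq.~\eqref{eq:sigma} give $\|\mathbf y-\mathbf y^{(k)}\|_2\le C\sigma_s^{k+2}$, and hence $\|\mathbf y-\mathbf y^{(0)}\|_2\le C\sigma_s^2$.

We combine this with Eq.~\eqref{eq:classical}, and with Eq.~\eqref{eq:X2} at $\tau'=\tau_1$, $\tau''=\tau$, where $|\xi(\tau_1)|^2/S\le CS^{-3/4}$. The result is $1-\cD=f/S+O(\sigma(\tau)^3+S^{-3/4})$, which proves Eq.~\eqref{eq:relative}. For small $\epsilon$ and large $S$, it follows that $1-\cD<\epsilon$ while $\sigma^2\le\epsilon/2$, and that $1-\cD>\epsilon$ when $\sigma^2=2\epsilon$. The first relation in Eq.~\eqref{eq:sigma} then gives Eq.~\eqref{eq:Tunstable}.

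\section{Stability of generalized spin helices}
\label{app:elliptic}

\subsection{Zero modes}

Let $\cA=W^{-1/2}\cT W^{-1/2}$, so that $\eta'\cT-W=W^{1/2}(\eta'\cA-1)W^{1/2}$. The operator $\cA$ belongs to the finite-gap theory of static spin chains and difference Lam\'e equations~\cite{Veselov,KZ}; we derive the few facts that we need. The addition formulas give
\begin{equation}
\label{eq:zero}
J_z\cT\dn\psi=W\dn\psi,\qquad J_x\cT\cn\psi=W\cn\psi,\qquad\cT\sn\psi=W\sn\psi .
\end{equation}
A bounded solution of a periodic Jacobi equation has its eigenvalue in the spectrum. Hence $1$ lies in the spectrum of $\cA$. Since $\dn>0$, the Perron-Frobenius theorem gives $\|\cA\|=1/J_z$.

We claim that the spectrum contains the whole interval $[1/J_x,1/J_z]$. Consider the unperturbed scar \eqref{eq:GZ} with arbitrary $\gamma$, and let $J=\mathrm{diag}(J_x,1,J_z)$. By Eq.~\eqref{eq:zero}, $J(\bo_{j-1}+\bo_{j+1})=W(\psi_j)\bo_j$. The GZ eigenstate condition~\cite{GZ} (see also Appendix A of Ref.~\cite{BBH}) states that the transverse $2\times2$ block of $J_{j,j+1}$ is a multiple $\eta_\gamma$ of a rotation. The determinant of this block is a cofactor, so
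\begin{equation}
\eta_\gamma^2=(\det J)\;\bo_j\cdot J^{-1}\bo_{j+1}=(1-\gamma^2)J_z^2+\gamma^2J_x^2 .
\end{equation}
Here we used the identities, valid for $\psi'=\psi+q$,
\begin{equation}
\label{eq:ids}
\cn\psi\cn\psi'=J_z-J_x\sn\psi\sn\psi',\qquad\dn\psi\dn\psi'=J_x-\kappa^2J_z\sn\psi\sn\psi' .
\end{equation}
Rotating successive frames about their $z$-axes makes every block equal to $\eta_\gamma$ times the identity. The linearized static equation is then $(\eta_\gamma\cT-W)x=0$. It has the bounded nonzero solution $\partial_\phi\bo_j$. As $\gamma$ runs over $[0,1]$, $\eta_\gamma$ covers $[J_z,J_x]$, which proves the claim.

\subsection{Instability}

We use an eigenvalue count of the type developed by Grillakis~\cite{Grillakis}. Suppose that at some Bloch momentum $h_0$ and $h_\delta$ are invertible and have different numbers of positive eigenvalues. Then $h_0^{-1}+sh_\delta$ changes its signature as $s$ runs from $0$ to $\infty$, and so is singular at some $s>0$. Thus $M=h_0h_\delta$ has the eigenvalue $-1/s$, and Eq.~\eqref{eq:ell} has a mode growing at rate $s^{-1/2}$.

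Choose an even unit cell, so that each Bloch matrix $\cA_k$ has a symmetric spectrum. The number of positive eigenvalues of $\eta'\cT-W$ is then the number of eigenvalues of $\cA_k$ above $1/|\eta'|$. A given value is an eigenvalue of $\cA_k$ for only finitely many $k$. Hence $\lambda>0$ whenever the spectrum of $\cA$ meets the open interval between $1/\eta$ and $1/|\eta+\delta|$. For $\eta=J_z$ this happens if $|J_z+\delta|>J_z$. For $\eta=J_x$ it happens if $|J_x+\delta|<J_x$ or $|J_x+\delta|>1$. This proves the instability statements in Result 3.

\subsection{Stability}

In the transverse case with $|J_z+\delta|<J_z$, we have $h_0\le0$ and $h_\delta<0$. Then $M$ is similar to the nonnegative operator $(-h_\delta)^{1/2}(-h_0)(-h_\delta)^{1/2}$, so $\lambda=0$. The endpoints of the window follow by continuity.

In case (iii), $W$ has period $p=2K/q\ge3$, and we use this unit cell. Both $\cn\psi_j$ and $\sn\psi_j$ are antiperiodic. As $\kappa\to0$ at fixed $p$, their eigenvalues $1/J_x$ and $1$ become the two largest antiperiodic eigenvalues of $\cA$. The second and third antiperiodic eigenvalues of a periodic Jacobi matrix never meet~\cite{Teschl}, so these remain the two largest for all $\kappa$. Thus $(1,1/J_x)$ is the gap below the top band. For $0<\delta<1-J_x$, the matrix $h_\delta$ is invertible with exactly one positive eigenvalue at every $k$. The same is true of $h_0$, except at $k_0=\pi/p$, where that eigenvalue vanishes. Consequently $\det M_k\ge0$, with equality only at $k_0$.

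The eigenvalues $\varepsilon_1>\varepsilon_2\ge\dots$ of $h_0$ solve $\mathcal P(\varepsilon)=2J_x^p\cos kp$ for a monic polynomial $\mathcal P$ independent of $k$. Inside the zone, writing $\mathcal P'$ as a product of root differences gives $\mathcal P'(\varepsilon_1)>-\mathcal P'(\varepsilon_2)>0$. Hence $\varepsilon_1+\varepsilon_2$ decreases as $\cos kp$ increases, and $\varepsilon_1+\varepsilon_2\le\varepsilon_2(k_0)<0$. It follows that $\varepsilon_1^2$ is a simple eigenvalue of $h_0^2$, separated from the others uniformly in $k$.

This separation persists in $M_k$ for small $\delta$. The matrix $M_k$ is symmetric with respect to the form $h_\delta$, which stays negative definite on the spectral subspace of the other $p-1$ eigenvalues. These eigenvalues therefore remain real and positive. The last one is nonnegative because $\det M_k\ge0$. This completes the proof of Result 3.

\subsection{Decay rates}

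In both stable cases $M_k$ is diagonalizable with uniformly bounded condition number. It has one simple eigenvalue $\omega_k^2$ that vanishes at a single momentum $k_0$, where its spectral projector is $h_\delta^{-1}dd^\dagger/(d^\dagger h_\delta^{-1}d)$. Pairing the eigenvalue equation $h_0y=\omega_k^2h_\delta^{-1}y$ with the Bloch eigenvector of $h_0$ gives $\omega_k^2\simeq\mu\beta(k-k_0)^2$. Since $h_0=Mh_\delta^{-1}$, the only unbounded block of $U$ is $-h_\delta\sin(\tau\sqrt M)/\sqrt M$. Its singular part has norm $[\mu+o(1)]\,|\sin\omega_k\tau|/\omega_k$ as $k\to k_0$. Therefore
\begin{equation}
f(\tau)=\frac{\mu^2}4\int_{-\infty}^\infty\frac{dk}{2\pi}\frac{\sin^2(\sqrt{\mu\beta}\,k\tau)}{\mu\beta k^2}+o(\tau)=\frac{\mu^{3/2}}{8\sqrt\beta}\,\tau+o(\tau),
\end{equation}
which is Eq.~\eqref{eq:rategen}.

For the transverse family write $D_j=\dn\psi_j$. The quadratic form of $-h_0$ on the vector $D_jy_j$ is $J_z\sum_jD_jD_{j+1}|y_{j+1}-y_j|^2$. Minimizing it at small Bloch momentum, as for resistors in series, gives $\beta=J_z\big/\big[\mathcal N\,\overline{(D_jD_{j+1})^{-1}}\big]$. Eq.~\eqref{eq:ids} and the addition formula for $Z$ give
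\begin{equation}
D_jD_{j+1}=\dn q+\frac{\cn q}{\sn q}\left[Z(\psi_{j+1})-Z(\psi_j)-Z(q)\right].
\end{equation}
This telescopes, so $\overline{D_jD_{j+1}}=G$ for every $\phi$. Since $\dn(\psi+K)=\sqrt{1-\kappa^2}/\dn\psi$, we also have $\overline{(D_jD_{j+1})^{-1}}=G/(1-\kappa^2)$, which gives the stated $\beta$. First-order perturbation theory gives $\mu=g_0|\delta|+O(\delta^2)$ with $g_0=d^\dagger\cT d=2G/\mathcal N$, and Eq.~\eqref{eq:g1ell} follows.

For $\delta>0$, $\lambda^2$ is the top of the spectrum of $-h_0^2+\delta(-h_0)^{1/2}\cT(-h_0)^{1/2}$. Let $\varepsilon\ge0$ be the lowest Bloch eigenvalue of $-h_0$. The others are bounded away from zero, and eliminating them by a Schur complement changes the lowest-band entry by $O(\delta^2\varepsilon)$. A positive eigenvalue thus requires $\varepsilon=O(\delta)$, that is $k^2=O(\delta)$, and it equals $\varepsilon(g_0\delta-\varepsilon)+O(\delta^3)$. Maximizing over $\varepsilon$ gives Eq.~\eqref{eq:lell}.

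\subsection{Energy barrier for generalized transverse helices}

To prove Result 4, parametrize each classical spin as $(r_j\cn\psi_j,r_j\sn\psi_j,m_j)$, where $r_j^2=1-m_j^2$ and $\psi_j$ is now a free variable. Set $u_j=\psi_{j+1}-\psi_j-q$ modulo $4K$, and define $w_j$ as before. The in-plane bond energy is $\mathcal H(\psi,\psi')=J_x\cn\psi\cn\psi'+\sn\psi\sn\psi'$. Because the helix is static for every $\phi$, we have $\partial_2\mathcal H(\psi-q,\psi)=-\partial_1\mathcal H(\psi,\psi+q)$. Call this periodic function $\Pi(\psi)$.

The function $-\mathcal H(\psi,\psi')+\int_\psi^{\psi'}\Pi$ has zero gradient on the line $\psi'=\psi+q$, and so is constant on it. Its second derivative in $\psi'$ there is $\partial_1\partial_2\mathcal H=J_z\dn\psi\dn\psi'$. The sum of the integrals around the ring is locally constant. Define $E$ as this sum minus the classical energy, shifted to vanish on the helix. Using $\mathcal H(\psi-q,\psi)+\mathcal H(\psi,\psi+q)=W(\psi)$ and Eq.~\eqref{eq:zero}, we find
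\begin{equation}
E=\sum_j\Big[\frac{J_z}2\Big(D_jD_{j+1}u_j^2+\frac{D_{j+1}}{D_j}m_j^2+\frac{D_j}{D_{j+1}}m_{j+1}^2\Big)-(J_z+\delta)m_jm_{j+1}+O(w_j^3)\Big].
\end{equation}
For $|J_z+\delta|<J_z$ each quadratic form is positive definite. Eq.~\eqref{eq:LE} and the estimates \eqref{eq:energy} then hold with the same proof, using translations by $p$ sites.

Every configuration with all $w_j=0$ is static, so $|\cL_0\bv_j|\le C(w_{j-1}+w_j)$. The quantity $y=\av{\chi\rho_j^2}$ therefore obeys $dy/d\tau'\le C\sqrt{y/S}+C/S$, with $y(0)\le C/S$. Hence $y\le C(1+\tau^2)/S$. Removing $\chi$ costs $O(L^2/S^2)$, and Eq.~\eqref{eq:DQ} gives Result 4.

\end{document}
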